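\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A converse to the Bisognano--Wichmann theorem]{A converse to the Bisognano--Wichmann theorem for Dirac fields on static spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all equilibrium states and spatial regions for which the modular Hamiltonian of a free Dirac field is a weighted integral of the energy density. The spacetime is any globally hyperbolic standard static spacetime of dimension at least three, and the mass and the static magnetic field are arbitrary. Locality on one small open subset of the region already restricts the geometry of the whole space, the temperature and the region to a short list. We also show that the sign of the Dirac operator of a closed spin manifold determines the metric up to a constant factor, except on the round sphere. The proof passes from the equal-time two-point function to the wave group, and then extends a local symmetry by a boundary control argument.
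\end{abstract}

\maketitle

\section{Introduction and statement of results}

A state of a quantum field, restricted to a region of space, is thermal with respect to the modular Hamiltonian of the region. In general this operator is nonlocal. The Bisognano--Wichmann theorem \cite{BW} says that for a half-space in the Minkowski vacuum it is an integral of the energy density against a linear weight. For massless fields the same holds for balls, with a quadratic weight \cite{HL,BGL}. These formulas underlie the Unruh effect and most exact computations of entanglement in field theory.

The converse problem asks for which geometries, states and regions the modular Hamiltonian has such a local form. In two-dimensional conformal field theory, Cardy and Tonni \cite{CT} gave a sufficient condition and listed the resulting cases. In general it is known that a modular flow acting by point transformations is conformal. Sorce \cite[Section 5]{Sorce} lists the search for further necessary conditions as an open problem; see also \cite{CCCM,Rejzner}.

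Here we solve the converse problem for ground states and thermal states of Dirac fields on static spacetimes. Let $(M,g)$ be a smooth, connected, complete Riemannian manifold of dimension $n\ge2$. Let $E\to M$ be a Dirac bundle. This is a Hermitian vector bundle with a unitary connection $\nabla$ and a parallel Clifford multiplication $\gamma$, where $\gamma(v)^*=\gamma(v)$ and $\gamma(v)^2=|v|^2$. We write $F$ for its twisting curvature \cite[Proposition 3.43]{BGV}, which is the strength of the gauge field. Let $V$ be a smooth Hermitian endomorphism of $E$, possibly zero, which anticommutes with every $\gamma(v)$. The operator
\[
H=-i\sum_{j=1}^n\gamma_j\nabla_{e_j}+V,\qquad \gamma_j=\gamma(e_j),
\]
with $(e_j)$ an orthonormal frame, is essentially self-adjoint on $C_0^\infty(M)$ \cite{Chernoff}. We omit $E$ from the notation for spaces of sections.

The Hamiltonian of a Dirac particle of mass $m$ on the static spacetime $(\R\times M,\Omega^2(-dt^2+g))$ has this form, with $V=m\Omega\gamma^0$. Completeness of the optical metric $g$ is equivalent to the slices $\{t\}\times M$ being Cauchy surfaces. The equilibrium state at inverse temperature $\beta\in(0,\infty]$ is described by
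\[
C=\tanh(\beta H/2),\qquad P_\pm=\tfrac12(1\pm C),
\]
where $C=\sign H$ if $\beta=\infty$, and $\sign0=0$. The rescaling $(g,H,\beta)\mapsto(\lambda^2g,\lambda^{-1}H,\lambda\beta)$ does not change $C$.

Let $B\subset M$ be measurable; we identify sets that differ by a null set. The \emph{modular Hamiltonian} of $B$ is the self-adjoint operator $K_B$ in $L^2(B)$ defined by
\[
1_BC1_B=\tanh(K_B/2),
\]
when it exists. The modular group of the field algebra of $B$ is the second quantization of $e^{itK_B}$ \cite{Araki}. The integral of the energy density against a real weight $u$ corresponds to
\[
K_u=\tfrac12(uH+Hu).
\]
We say that $K_B$ is \emph{local on} a nonempty open set $O\subset B$ if there is a real $u\in C^\infty(O)$ such that every $f\in C_0^\infty(O)$ lies in the domain of $K_B$ and $K_Bf=K_uf$.

We call $(M,H,\beta)$ a \emph{model} if $g=dr^2+a(r)^2g_N$, if $M$, $a$, $\beta$ are given by one column of the table
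\[
\begin{array}{c|cccccc}
 &\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}&\text{(v)}&\text{(vi)}\\ \hline
M&\mathbb S^n&\R^n&\mathbb H^n&\R\times N&\R\times N&\R\times N\\
a&\sin r&r&\sinh r&1&e^r&\cosh r\\
\beta&\infty&\infty&2\pi&\infty&2\pi&2\pi
\end{array}
\]
and if
\begin{equation}\label{eq:model}
F(\p_r,\cdot)=0,\qquad \nabla_{\p_r}(aV)=0.
\end{equation}
In (iv)--(vi), $(N,g_N)$ is any connected complete manifold of dimension $n-1$. In (i)--(iii), $r$ is the distance from a point and $N$ is the unit sphere. In these three cases \eqref{eq:model} means that $V=0$ and $F=0$, because $aV$ and the angular components of $F$ are parallel along rays and tend to zero at the pole.

\begin{thm}\label{thm:main}
Let $B\subset M$ be a measurable set whose complement has positive measure. The following are equivalent.
\begin{itemize}
\item[(a)] $K_B$ exists and is local on some nonempty open subset of $B$.
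\item[(b)] After rescaling, either $(M,H,\beta)$ is a model of one of the types {\rm(i)--(v)} and $B=\{r<r_0\}$, or it is a model of type {\rm(ii)} and $B=\{r>r_0\}$. Here $r_0$ is an interior point of the range of $r$.
\end{itemize}
In this case $K_B$ is local on all of $B$, with the weight
\begin{equation}\label{eq:weight}
u(r)=\frac{2\pi}{a(r_0)}\Big|\int_r^{r_0}a(s)\,ds\Big|.
\end{equation}
\end{thm}

Thus the only regions are balls in the three space forms, exteriors of Euclidean balls, half-cylinders and cusps. No assumption is made on the boundary of $B$, or on $g$, $F$ and $V$ at infinity beyond completeness.

\begin{cor}\label{cor:examples}
Let $B$ be as in Theorem \ref{thm:main}. For the free Dirac field of mass $m$ in Minkowski spacetime, {\rm(a)} holds exactly when $\beta=\infty$ and either $B$ is a half-space, or $m=0$ and $B$ is a ball or the exterior of a ball. On the Schwarzschild exterior, {\rm(a)} fails for every $B$, $m$ and $\beta$.
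\end{cor}

Indeed, in a model the constant $-(n-1)a''/a$ is an eigenvalue of the Ricci tensor at every point. For $\R^n$ this leaves types (ii) and (iv). The optical Schwarzschild metric has no constant Ricci eigenvalue, since its sectional curvatures tend to zero at infinity and to a negative constant at the horizon.

Theorem \ref{thm:main} rests on the following rigidity theorem for local symmetries of the state.

\begin{thm}\label{thm:rigid}
Let $O\subset M$ be a nonempty connected open set, and let $u\in C^\infty(O)$ be real and nonconstant. Assume that
\begin{equation}\label{eq:comm}
(CK_uf,h)=(Cf,K_uh),\qquad f,h\in C_0^\infty(O).
\end{equation}
Then, after rescaling, $(M,H,\beta)$ is a model, and $u$ is the restriction to $O$ of a function of $r$ whose derivative is a constant multiple of $a$.
\end{thm}

This also has a consequence in noncommutative geometry. B\"ar \cite{Bar} proved that the Fredholm module $(C^\infty(M),L^2,\sign D_g)$ of a closed spin manifold, taken modulo compact operators, determines exactly the conformal class of $g$. The module itself determines more.

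\begin{cor}\label{cor:fredholm}
Let $g,g'$ be metrics on a closed connected spin manifold of dimension $n\ge2$, with Dirac operators $D_g,D_{g'}$. There is a unitary operator $U$ commuting with $C^\infty(M)$ such that $U(\sign D_g)U^{-1}=\sign D_{g'}$ if and only if either $g'$ is a constant multiple of $g$, or $g$ and $g'$ are conformal round metrics on a sphere.
\end{cor}

The proof of Theorem \ref{thm:rigid} runs as follows. The differential operators which commute with $C$ on $O$ form an algebra containing $H$ and $K_u$. The symbols of iterated commutators force $\nabla^2u=(\kappa u+b)g$ on $O$. Analyticity in time then turns \eqref{eq:comm} into identities for $e^{itH}$ at all times, and these determine $\beta$.

The main difficulty is that this information is confined to $O$. The metric is only smooth, so solutions of the equation for $u$ have no reason to extend. We therefore extend multiplication by $u$ as an operator, acting on the waves issued from $O$. Its symmetry requires a reflection identity of CPT type, which we derive from \eqref{eq:comm}. A spectral radius estimate shows that the extension is bounded on each domain of influence. It then commutes with the projections onto these domains, so it is again a multiplication operator. This gives a global solution $u$, and Tashiro's theorem \cite{Tashiro} identifies $M$.

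\begin{rem}
A geometric modular Hamiltonian is often allowed to contain the momentum density as well \cite{CCCM}. This adds to $K_u$ a term with scalar principal symbol $\langle Y,\xi\rangle$, for a real vector field $Y$. Suppose that an antiunitary bundle map commutes with $H$, as time reversal does for the Dirac field without gauge field in four spacetime dimensions. This map commutes with $K_B$ and $K_u$ and reverses the sign of that symbol. Hence $Y=0$, and Theorem \ref{thm:main} applies. We make no claim about other states or about interacting fields.
\end{rem}

\subsection{Previous literature}
The implication (b)$\Rightarrow$(a) is essentially known. Besides \cite{BW,HL,BGL}, see \cite{Sewell} for Killing horizons, \cite{CHM} for spheres and hyperbolic space, \cite{LM} for massless fermions, and \cite{HV} for their radial reduction. We include a uniform proof by Euclidean Green's functions, because the converse needs it.

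Earlier necessary conditions are of a different kind. In \cite{Sorce} the flow is assumed to be geometric on a whole spacetime region, and the conclusion concerns the flow. In \cite{BDFS} a symmetry group is built from the modular conjugations of a family of regions. In \cite{BB,Strich} the temperature is deduced from a given representation of a symmetry group. For Minkowski spacetime it is argued in \cite{ABCH} that a stress tensor term requires a spherical boundary. The existence and uniqueness of states with a prescribed flow are studied in \cite{CCCM,SS}. To our knowledge, the implication (a)$\Rightarrow$(b), Theorem \ref{thm:rigid} and Corollary \ref{cor:fredholm} are new.

Continuation in time from a small open set goes back to Reeh and Schlieder \cite{RS} and Masuda \cite{Masuda}. The boundary control method is due to Belishev; see \cite{BK,HLOS,KOP}. Reducing local data for a nonlocal function of an elliptic operator to wave data, and then applying this method, is the approach to the fractional Calder\'on problem in \cite{FGKU,FGKRSU}, and in \cite{QU} for Dirac operators. We follow that scheme, but use it to extend a symmetry instead of comparing two manifolds.

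\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts about $H$ and $C$. Theorem \ref{thm:rigid} is proved in Section \ref{sec:rigid}. Section \ref{sec:models} compares the equilibrium states of the models. Theorem \ref{thm:main} and Corollary \ref{cor:fredholm} are proved in Section \ref{sec:proof}.

\section{The Dirac Hamiltonian and its equilibrium states}\label{sec:prelim}

Inner products are linear in the first argument, $\{\cdot,\cdot\}$ is the anticommutator, and $A^*$ is the formal adjoint of a differential operator $A$. We identify vectors with covectors. The group $e^{itH}$ preserves $C_0^\infty(M)$ and propagates supports with speed at most one \cite{Chernoff}.

\subsection{Commutator identities}
Since $V$ anticommutes with $\gamma$, we have $H^2=\nabla^*\nabla+W$ with an endomorphism $W$. For a real function $u$ put
\[
X=\nabla u,\qquad G=\gamma(X),\qquad L=\nabla_X+\tfrac12\operatorname{div}X.
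\]
Then $L^*=-L$ and $[H^2,u]=-2L$, so
\begin{equation}\label{eq:id}
[H,u]=-iG,\qquad \{H,G\}=-2iL,\qquad [H,K_u]=-L.
\end{equation}
The operator $[H,L]$ has order one and principal symbol $\gamma(\nabla_\xi X)$.

Suppose that $\nabla^2u=\phi g$. Taking the divergence gives
\begin{equation}\label{eq:ric}
(n-1)\nabla\phi=-\Ric X.
\end{equation}
Let $R^E=R^S+F$ be the curvature of $\nabla$, with $R^S$ its spinorial part. Commuting covariant derivatives, we find
\[
[H,L]=\phi(H-V)-\tfrac{in}2\gamma(d\phi)-i\sum_j\gamma_jR^E(e_j,X)-\nabla_XV.
\]
The standard identity $\sum_j\gamma_jR^S(e_j,X)=\frac12\gamma(\Ric X)$ and \eqref{eq:ric} now give
\begin{equation}\label{eq:Z}
[H,L]=K_\phi+Z,\qquad Z=-i\sum_j\gamma_jF(e_j,X)-(\nabla_XV+\phi V).
\end{equation}

\begin{lem}\label{lem:type}
If $Z$ in \eqref{eq:Z} commutes with Clifford multiplication, then $F(X,\cdot)=0$ and $\nabla_XV+\phi V=0$.
\end{lem}
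\begin{proof}
The map $T\mapsto\sum_k\gamma_kT\gamma_k$ multiplies the two terms of $Z$ by $2-n$ and $-n$, and it multiplies $Z$ by $n$. These three numbers are distinct, so both terms vanish. The anticommutator of the first term with $\gamma_k$ is $-2iF(e_k,X)$.
\end{proof}

The equations we aim for are, with real constants $\kappa$ and $b$,
\begin{equation}\label{eq:conc}
\nabla^2u=\phi g,\qquad \phi=\kappa u+b,\qquad F(X,\cdot)=0,\qquad \nabla_XV+\phi V=0.
\end{equation}
Tashiro's theorem \cite[Theorem 2]{Tashiro} states that if a nonconstant function on a connected complete manifold satisfies $\nabla^2u=(\kappa u+b)g$, then after rescaling $(M,g)$ is one of the manifolds (i)--(vi). Moreover $u=u(r)$, $u'/a$ is constant, and $\kappa=a''/a$. The last two equations in \eqref{eq:conc} then become \eqref{eq:model}.

\subsection{The state as a pseudodifferential operator}

\begin{lem}\label{lem:psido}
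The operator $C$ is a classical pseudodifferential operator of order zero with principal symbol $\gamma(\xi)/|\xi|$. For each $\epsilon>0$ it differs by an operator with smooth kernel from $\theta_\epsilon(H)$, where $\theta_\epsilon$ is bounded and odd and has Fourier transform supported in $[-\epsilon,\epsilon]$.
\end{lem}
\begin{proof}
We use the method of \cite{CGT}. Let $\theta_\epsilon$ be the convolution of $\sign$ with an even Schwartz function of integral one whose Fourier transform is supported in $[-\epsilon,\epsilon]$. Then $\theta_\epsilon(\lambda)-\tanh(\beta\lambda/2)$ is bounded and rapidly decreasing. Any such function of $H$ has a smooth kernel, by elliptic regularity.

By finite propagation speed, the kernel of $\theta_\epsilon(H)$ is supported within distance $\epsilon$ of the diagonal. Near a given point, and for small $\epsilon$, it equals the kernel of $\theta_\epsilon(H')$. Here $H'$ is any self-adjoint first order elliptic operator on a torus which agrees with $H$ near that point. Finally, $\theta_\epsilon(H')-\sign H'$ is smoothing, and $\sign H'$ is classical with the stated symbol by \cite{Seeley}.
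\end{proof}

We shall often use the following \emph{continuation principle}. For $f,h\in L^2$, the function $(e^{itH}P_\pm f,h)$ is holomorphic in the strip $0<\pm\operatorname{Im}t<\beta$ and continuous on its closure. Hence a finite combination of such functions, with entire coefficients and a fixed choice of sign, vanishes on the closed strip if it vanishes on a real interval. The same holds with any self-adjoint operator in place of $H$.

\subsection{Waves issued from an open set}
Let $O$ be nonempty, open and relatively compact. For $\omega\subset O$ open and $T>0$, put $M(\omega,T)=\{x:d(x,\omega)<T\}$. Let $\cD(\omega,T)$ be the span of the sections
\[
\int e^{itH}f\,d\nu(t),\qquad f\in C_0^\infty(\omega),
\]
where $\nu$ is a complex measure with compact support in $(-T,T)$. Put $\cD=\bigcup_T\cD(O,T)\subset C_0^\infty(M)$.

\begin{lem}\label{lem:dense}
The space $\cD(\omega,T)$ is a dense subspace of $L^2(M(\omega,T))$, and $\cD$ is dense in $C_0^\infty(M)$.
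\end{lem}
\begin{proof}
The inclusion follows from finite propagation speed. If $v\in L^2$ is orthogonal to $\cD(\omega,T)$, then $e^{-itH}v$ vanishes on $(-T,T)\times\omega$. It solves $(\p_t^2+\nabla^*\nabla+W)e^{-itH}v=0$, which is a principally scalar wave equation with time-independent coefficients. Tataru's unique continuation theorem says that such a solution vanishes on $\{0\}\times M(\omega,T)$; see \cite{Tataru,EINT} and \cite[Section 2.3]{KOP}. This proves the first claim.

Let $\varphi\in C_0^\infty(M(O,T))$, and let $\chi\in C_0^\infty(-1,1)$ have integral one. For $\epsilon<1$, the operator $S_\epsilon=\int\chi(t)e^{i\epsilon tH}dt$ maps $L^2$ continuously into the domain of each power of $H$. It also maps $\cD(O,T)$ into $\cD(O,T+1)$. Since $S_\epsilon\varphi\to\varphi$ in all these domains, the first claim and elliptic regularity give the second.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

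\subsection{From the commutation relation to an equation for $u$}
Let $\fA$ be the algebra of differential operators $A$ on $O$ such that $AC=CA$ as maps $C_0^\infty(O)\to C^\infty(O)$. It contains $H$, and by \eqref{eq:comm} it contains $K=K_u$.

\begin{lem}\label{lem:symbol}
Let $v\in C^\infty(O)$ be real.
\begin{itemize}
\item[(a)] If $T$ is an endomorphism and $K_v+T\in\fA$, then $T$ commutes with Clifford multiplication.
\item[(b)] If $K_v\in\fA$, then $\nabla^2v$ is a multiple of $g$ at every point.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $c=\gamma(\xi)/|\xi|$. The operator $[C,v]$ has order $-1$. Its principal symbol is a $\xi$-derivative of $c$, which anticommutes with $c$ because $c^2=1$. Hence $[C,K_v]=\frac12\{[C,v],H\}$ has order $-1$. It follows that $[c,T]=0$.

(b) The operator $[H,[H,K_v]]$ belongs to $\fA$, so its principal symbol $-\gamma(\nabla_\xi\nabla v)$ commutes with $\gamma(\xi)$. Thus $\nabla_\xi\nabla v$ is parallel to $\xi$ for every $\xi$.
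\end{proof}

By (b) we have $\nabla^2u=\phi g$ on $O$. Also $K_\phi+Z=[H,L]\in\fA$, so $Z=0$ by (a) and Lemma \ref{lem:type}. Applying (b) to $K_\phi$, we see that $\nabla^2\phi$ is a multiple of $g$.

The relation $d|X|^2=2\phi\,du$ gives $d\phi\wedge du=0$. Where $du\ne0$ we may therefore write $d\phi=\kappa\,du$, and then $\nabla^2\phi=d\kappa\otimes du+\kappa\phi g$. A tensor of rank one is not a multiple of $g$, so $d\kappa=0$.

By \eqref{eq:ric}, the triple $(u,X,\phi)$ solves a linear ordinary differential equation along every curve. So a solution of $\nabla^2u=\phi g$ on a connected set is determined by its restriction to any open subset, and we are free to shrink $O$. From now on $O$ is connected and relatively compact, $u$ is bounded on $O$, $du\ne0$, and \eqref{eq:conc} holds on $O$. Then
\begin{equation}\label{eq:lie}
[H,K]=-L,\qquad [H,L]=K_\phi=\kappa K+bH,\qquad G^2=[L,u]=q(u),
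\end{equation}
where $q(u)=|X|^2=\kappa u^2+2bu+\mathrm{const}$.

\subsection{From equal times to all times}
The space $\mathfrak g\subset\fA$ spanned by $H,K,L$ is invariant under $\operatorname{ad}H$. For $A\in\mathfrak g$, the function $A(t)=e^{it\operatorname{ad}H}A$ is therefore entire, with values in $\mathfrak g$. In particular,
\begin{equation}\label{eq:Kt}
K(t)=K-is_1(t)L+s_2(t)K_\phi,\qquad s_1(t)=\frac{\sinh(\sqrt\kappa\,t)}{\sqrt\kappa},\quad s_2(t)=\int_0^ts_1,
\end{equation}
with $s_1(t)=t$ when $\kappa=0$.

\begin{lem}\label{lem:alltimes}
For $A\in\mathfrak g$, $f,h\in C_0^\infty(O)$ and $0\le\pm\operatorname{Im}t\le\beta$,
\[
(e^{itH}P_\pm Af,h)=(e^{itH}P_\pm f,A(t)^*h).
\]
\end{lem}
\begin{proof}
For small real $t$ we have $e^{itH}f\in C_0^\infty(O)$. Differentiating $e^{i(t-s)H}A(s)e^{isH}f$ in $s$ shows that $e^{itH}Af=A(t)e^{itH}f$. As $A(t)\in\fA$, the identity holds for small real $t$. The continuation principle does the rest.
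\end{proof}

\subsection{Determination of the temperature}

\begin{prop}\label{prop:temp}
We have $\beta=2\pi/\sqrt\kappa$ if $\kappa>0$, and $\beta=\infty$ if $\kappa\le0$.
\end{prop}
\begin{proof}
The principal symbol of $L$ is scalar, and that of $K_\phi$ is traceless. By \eqref{eq:Kt}, for $\tau>0$ we have $K(i\tau)=K$ if and only if $\kappa>0$ and $\tau\sqrt\kappa\in2\pi\mathbb Z$.

Suppose that $\beta<\infty$. Since $e^{-\beta H}P_+=P_-$, Lemma \ref{lem:alltimes} at $t=i\beta$ gives $(P_-(K-K(i\beta))f,h)=0$. Take $h=(K-K(i\beta))f$. As $P_-$ is positive and injective, we get $K(i\beta)=K$. Hence $\kappa>0$ and $\beta\ge\beta_0:=2\pi/\sqrt\kappa$.

It remains to exclude the case $\kappa>0$, $\beta_0<\beta\le\infty$. In that case $R=e^{-\beta_0H}P_+$ is a nonnegative, bounded, rapidly decreasing function of $H$. So it has a smooth kernel, and $R(x,x)\ge0$. It commutes with $H$, and by Lemma \ref{lem:alltimes} at $t=i\beta_0$ it commutes with $K$ on $O$.

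Fix $x_0\in O$. Then $R$ commutes on $O$ with the formally self-adjoint operator
\[
K-u(x_0)H=(u-u(x_0))H-\tfrac i2G.
\]
Evaluating the kernel of the commutator at $(x_0,x_0)$ gives $\{G,R(x_0,x_0)\}=0$. The matrix $G(x_0)$ is Hermitian and invertible, so $R(x_0,x_0)=0$. By positivity the kernel of $R$ vanishes on $O\times O$. Thus $P_+f=0$ for all $f\in C_0^\infty(O)$, which contradicts Lemma \ref{lem:psido}.
\end{proof}

\subsection{A reflection identity}
Define $J=\frac12[H,G]+\frac i2\phi$ on $O$. Then $J^*=-J$ and $[J,u]=0$. By \eqref{eq:id},
\begin{equation}\label{eq:J}
J=HG+iL+\tfrac i2\phi=-GH-iL+\tfrac i2\phi.
\end{equation}
Also $\{H,[H,G]\}=[H,\{H,G\}]=-2iK_\phi=-i\{H,\phi\}$, and hence $\{H,J\}=0$.

\begin{lem}\label{lem:J}
For $f,h\in C_0^\infty(O)$ and $t\in\R$ we have $(e^{itH}Jf,h)=(e^{-itH}f,J^*h)$.
\end{lem}
\begin{proof}
We first show that $S=\{J,C\}$ vanishes on $O$. Put $Y=[u,C]$. Since $Hu=K-\frac i2G$, $uH=K+\frac i2G$ and $H,K,L\in\fA$, we have
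\[
HY=-\tfrac i2[G,C],\qquad YH=\tfrac i2[G,C],\qquad [L,Y]=[q(u),C].
\]
Moreover $\{\phi,Y\}=\kappa[u^2,C]+2b[u,C]=[q(u),C]$. Using both forms of \eqref{eq:J}, we get
\begin{align*}
[u,S]=\{J,Y\}&=-GHY+YHG-i[L,Y]+\tfrac i2\{\phi,Y\}\\
&=\tfrac i2[G^2,C]-i[q(u),C]+\tfrac i2[q(u),C]=0.
\end{align*}
So the kernel of $S$ vanishes where $u(x)\ne u(y)$, which is a dense subset of $O\times O$.

For $f\in C_0^\infty(O)$ and small $t$, the relation $\{H,J\}=0$ gives $Je^{itH}f=e^{-itH}Jf$. Since $\theta_\epsilon$ is odd, $\{J,\theta_\epsilon(H)\}f=0$ when $\epsilon$ is less than the distance from the support of $f$ to $M\setminus O$. By Lemma \ref{lem:psido}, the kernel of $S$ is therefore smooth. Hence $S=0$.

It follows that $P_\pm J=JP_\mp$ on $O$, and so $(e^{itH}P_\pm Jf,h)=(e^{-itH}P_\mp f,J^*h)$ for small real $t$. Both sides extend holomorphically to the same strip, so they agree for all real $t$. Now add the two identities.
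\end{proof}

\subsection{From the open set to an operator on waves}
For $A\in\mathfrak g$ and $f\in C_0^\infty(O)$ set
\[
\hat Ae^{itH}f=e^{itH}A(-t)f,\qquad \hat Je^{itH}f=e^{-itH}Jf,
\]
and extend these formulas by integration in $t$ and by linearity. Lemmas \ref{lem:alltimes} and \ref{lem:J} give
\[
(\hat A\psi,\chi)=(\psi,\widehat{A^*}\chi),\qquad (\hat J\psi,\chi)=-(\psi,\hat J\chi),\qquad \psi,\chi\in\cD.
\]
Since $\cD$ is dense, $\hat A$ and $\hat J$ are well defined on $\cD$. They preserve each $\cD(\omega,T)$, they agree with $A$ and $J$ on $C_0^\infty(O)$, and $\hat H=H$.

By an \emph{analytic curve} we mean a finite sum of functions of the form
\[
\R\ni t\longmapsto\int_{[0,1]^m}p(t,s)\,e^{it\ell(s)H}f\,ds,
\]
with $m\ge0$, $p$ entire, $\ell$ a real polynomial and $f\in C_0^\infty(O)$. If $v$ is an analytic curve, then $1_{[-\Lambda,\Lambda]}(H)v(t)$ is entire in $t$ for every $\Lambda$. So an analytic curve which vanishes for small $t$ vanishes identically. The operators $\hat A$ and $\hat J$ map analytic curves to analytic curves.

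\begin{lem}\label{lem:uhat}
There is a symmetric operator $\hat u:\cD\to\cD$ which preserves each $\cD(\omega,T)$ and equals $u$ on $C_0^\infty(O)$. Every polynomial identity between $H$ and $u$ which holds on $O$ holds between $H$ and $\hat u$ on $\cD$.
\end{lem}
\begin{proof}
From $Hu=K-\frac i2G$ and \eqref{eq:J} we obtain
\[
Q:=(H^2+\tfrac\kappa4)u=HK-\tfrac12L-\tfrac i2J-\tfrac b4.
\]
Thus $Q$ and $Q^*=u(H^2+\frac\kappa4)$ are polynomials in $H,K,L,J$. Let $\hat Q$ and $\hat Q^*$ be the same polynomials in $H,\hat K,\hat L,\hat J$. They are adjoint to each other on $\cD$.

For $f\in C_0^\infty(O)$, let $v_f$ solve
\[
v_f''-\tfrac\kappa4v_f=-\hat Q^*e^{itH}f,\qquad v_f(0)=uf,\quad v_f'(0)=iuHf.
\]
By variation of constants, $v_f$ is an analytic curve, and $v_f(t)\in\cD(\omega,T)$ if $f\in C_0^\infty(\omega)$ and $|t|<T$. For small $t$ the function $ue^{itH}f$ solves the same problem, so it equals $v_f(t)$. The analytic curve $(H^2+\frac\kappa4)v_f(t)-\hat Qe^{itH}f$ therefore vanishes for small $t$, and hence for all $t$.

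Consider
\[
\delta(t,t')=(v_f(t),e^{it'H}h)-(e^{itH}f,v_h(t')).
\]
Then
\[
(\p_t^2-\tfrac\kappa4)\delta=-(\hat Q^*e^{itH}f,e^{it'H}h)+(e^{itH}f,\hat Qe^{it'H}h)=0,
\]
and in the same way $(\p_{t'}^2-\frac\kappa4)\delta=0$. Since $\delta$ vanishes near the origin, it vanishes everywhere. So $\hat ue^{itH}f=v_f(t)$ defines a symmetric operator on $\cD$.

This operator maps analytic curves to analytic curves. If a polynomial in $H$ and $u$ vanishes on $O$, apply the same polynomial in $H$ and $\hat u$ to $e^{itH}f$. The result is an analytic curve which vanishes for small $t$, and so it is zero.
\end{proof}

Put $\hat G=i[H,\hat u]$. This operator is symmetric on $\cD$, and Lemma \ref{lem:uhat} gives
\begin{equation}\label{eq:hat}
[\hat G,\hat u]=0,\qquad \hat G^2=q(\hat u),\qquad [H,[H^2,\hat u]]=-\{H,\kappa\hat u+b\}.
\end{equation}

\begin{lem}\label{lem:bounded}
The operator $\hat u$ is bounded on $\cD(O,T)$ for each $T$.
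\end{lem}
\begin{proof}
A real polynomial which is nonnegative on $\R$ is a sum of squares, so it gives a nonnegative quadratic form when evaluated at $\hat u$. Choose $c$ with $s^2+q(s)\le c(1+s^2)$ for all real $s$. Put $A_j=(1+\hat u^2)^j$, $\psi=e^{itH}f$ and $m_j(t)=(A_j\psi,\psi)$.

By \eqref{eq:hat}, $i[H,A_j]=2jA_{j-1}\hat u\hat G$. The Cauchy--Schwarz inequality for the form of $A_{j-1}$ gives
\[
|m_j'|=2j\,|(A_{j-1}\hat u\psi,\hat G\psi)|\le j\,\big(A_{j-1}(\hat u^2+q(\hat u))\psi,\psi\big)\le cj\,m_j.
\]
Thus, for $|t|<T$,
\[
\|\hat u^je^{itH}f\|\le\Lambda^j\|f\|,\qquad \Lambda^2=e^{cT}\sup_O(1+u^2).
\]
Integrating in $t$, we find for each $\chi\in\cD(O,T)$ a constant $C_\chi$ with $\|\hat u^j\chi\|\le C_\chi\Lambda^j$ for all $j$. By symmetry the sequence $\|\hat u^j\chi\|$ is logarithmically convex, so $\|\hat u\chi\|\le\|\chi\|^{1-1/j}\|\hat u^j\chi\|^{1/j}$. Letting $j\to\infty$ gives $\|\hat u\chi\|\le\Lambda\|\chi\|$.
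\end{proof}

\subsection{From the operator to a global function}
By Lemmas \ref{lem:dense} and \ref{lem:bounded}, $\hat u$ extends to a bounded self-adjoint operator on $L^2(M(O,T))$. It preserves $L^2(M(\omega,T'))$ for all open $\omega\subset O$ and all $T'\le T$. Hence it commutes with the indicator functions of the sets $M(\omega,T')$.

Countably many of these sets separate the points of $M(O,T)$. Indeed, suppose that $d(x,\cdot)=d(y,\cdot)$ on a nonempty open set. At a point of differentiability in that set, the minimizing geodesics to $x$ and to $y$ have the same initial direction and the same length, so $x=y$. A countable separating family of Borel sets generates the Borel $\sigma$-algebra. Thus $\hat u$ commutes with $L^\infty(M(O,T))$.

As $T$ is arbitrary, $\hat u$ is multiplication by a measurable Hermitian endomorphism $\bu$ of $E$ over $M$. It is smooth, because $\bu\cD\subset\cD$ and, by Lemma \ref{lem:dense}, the values of sections in $\cD$ span every fibre. By the same lemma, \eqref{eq:hat} holds as a set of identities between differential operators on $M$.

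It remains to show that $\bu$ is scalar. The operator $\hat G=i[H,\bu]$ is symmetric and its square has order zero. Its first order symbol is therefore Hermitian with square zero, and so it vanishes. This means that $\bu$ commutes with Clifford multiplication, and then so do its covariant derivatives. We have
\[
[H^2,\bu]=-2\sum_j(\nabla_j\bu)\nabla_j+(\nabla^*\nabla\bu)+[W,\bu].
\]
Comparing the coefficients of $\nabla_j$ in the last identity of \eqref{eq:hat}, we obtain
\[
\sum_k\gamma_k\nabla^2_{k,j}\bu=(\kappa\bu+b)\gamma_j-i[V,\nabla_j\bu]+\tfrac12[\gamma_j,[W,\bu]].
\]
The last two terms involve only the trace-free part $\bu_0$ of $\bu$. Taking the anticommutator with $\gamma_k$ gives, locally uniformly,
\[
\nabla^2\bu=(\kappa\bu+b)g+O(|\bu_0|+|\nabla\bu_0|).
\]
In particular $|\nabla^2\bu_0|=O(|\bu_0|+|\nabla\bu_0|)$. Since $\bu_0=0$ on $O$, Gronwall's inequality along curves gives $\bu_0=0$ on $M$.

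So $u$ extends to a function on $M$ with $\nabla^2u=(\kappa u+b)g$. The last identity in \eqref{eq:hat} says that $Z=0$ on $M$, and Lemma \ref{lem:type} gives \eqref{eq:conc} on $M$. Tashiro's theorem and Proposition \ref{prop:temp} complete the proof of Theorem \ref{thm:rigid}. \qed

\section{The equilibrium states of the models}\label{sec:models}

\subsection{A one-dimensional family}
Fix $k\in\{-1,0,1\}$. Let $w$ be a real solution of $w''=kw$, and let $I$ be a maximal interval on which $w>0$. The quantity $\kappa_w=w'^2-kw^2$ is constant. Put $\beta_w=2\pi/\sqrt{\kappa_w}$ if $\kappa_w>0$, and $\beta_w=\infty$ otherwise. With the Pauli matrices $\sigma_j$, define
\[
H_{w,\mu}=-i\sigma_3\big(w\p_\rho+\tfrac12w'\big)+\mu w\sigma_1\quad\text{on }C_0^\infty(I;\C^2).
\]

\begin{lem}\label{lem:1d}
Let $\mu\ge0$, with $\mu\ge\frac12$ if $k=1$. Then $H_{w,\mu}$ is essentially self-adjoint, and its closure is injective. For $f,h\in C_0^\infty(\R;\C^2)$, the number $(\tanh(\beta_wH_{w,\mu}/2)f,h)$ is the same for all pairs $(w,I)$ such that $I$ contains the supports of $f$ and $h$.
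\end{lem}
\begin{proof}
The solutions of $H_{w,\mu}\psi=0$ are spanned by $w^{-1/2}e^{\pm\mu\rho}e_\pm$, where $\sigma_2e_\pm=\pm e_\pm$. The first is not square integrable at the right end of $I$, and the second is not square integrable at the left end. This gives injectivity, and it gives essential self-adjointness by Weyl's limit point criterion \cite{Weidmann}. It follows that $\tanh(\beta_wH_{w,\mu}/2)$ is strongly continuous in $\mu$. So we may assume that $\mu>0$, and that $\mu>\frac12$ if $k=1$.

Let $\Sigma$ be the complete simply connected surface of curvature $-k$. Let $\eta(\rho)$ be a unit speed geodesic in $\Sigma$, and trivialize spinors along $\eta$ by parallel transport. Let $\mathsf D$ be the skew-adjoint Dirac operator of $\Sigma$, and set
\[
\psi=(\mathsf D+\mu)^{-1}(\sigma_1f\,\delta_\eta),
\]
where $\delta_\eta$ is arclength on $\eta$. Then $\psi\in L^2(\Sigma)$, it is smooth away from the support of the source, and it does not depend on $w$. When $k=1$ we also have $e^{d/2}\psi\in L^2$, where $d$ is the distance from a fixed point. Indeed, conjugation by $e^{\min(d,j)/2}$ changes $\mathsf D+\mu$ by an operator of norm at most $\frac12<\mu$, uniformly in $j$.

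There is a Killing field on $\Sigma$ which along $\eta$ is $w$ times the unit normal. Its flow identifies $\Sigma$, minus the at most two zeros of the field, with
\[
\big((\R/\beta_w\mathbb Z)\times I,\ w^2d\tau^2+d\rho^2\big),
\]
where $\R/\infty\mathbb Z=\R$. These are Cartesian, polar, Fermi or horocyclic coordinates. In the associated frame, spinors are antiperiodic in $\tau$ when $\beta_w<\infty$, and
\[
\mathsf D=\sigma_1w^{-1}\p_\tau-\sigma_2\Big(\p_\rho+\frac{w'}{2w}\Big),\qquad w\sigma_1(\mathsf D+\mu)=\p_\tau+H_{w,\mu}.
\]
Thus $(\p_\tau+H_{w,\mu})\psi=\delta(\tau)f$. Moreover,
\[
\iint|\psi|^2\,d\tau\,d\rho=\int_\Sigma|\psi|^2w^{-1}\,dV<\infty.
\]
To see this, note that near a zero of the Killing field $\psi$ is bounded and $w^{-1}$ is integrable. Elsewhere $w^{-1}$ is bounded if $k\le0$, and it is $O(e^d)$ if $k=1$.

Take the Fourier transform, or Fourier series, in $\tau$, with dual variable $p$. Essential self-adjointness gives $\hat\psi(p)=(ip+H_{w,\mu})^{-1}f$. Therefore $\psi(\tau)=\pm e^{-\tau H_{w,\mu}}P_\pm f$ for $0<\pm\tau<\beta_w$, where $P_\pm$ are formed from $H_{w,\mu}$ and $\beta_w$. So $\psi$ is smooth up to $\eta(I)$ from either side, and the sum of its two traces there is $\tanh(\beta_wH_{w,\mu}/2)f$. These traces do not depend on $w$.
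\end{proof}

\subsection{Separation of variables}
Consider a model, with the poles removed in types (i)--(iii). Put $\rho=\int dr/a$ and $w=1/a$. With a suitable origin for $\rho$, the six types give
\[
w=\cosh\rho,\quad e^{-\rho},\quad -\sinh\rho,\quad 1,\quad -\rho,\quad \cos\rho.
\]
Thus $w''=kw$, with $k=1,1,1,0,0,-1$ respectively. In each case $\rho$ ranges over a maximal interval $I$ on which $w>0$, and $\beta=\beta_w$.

Trivialize $E$ by parallel transport along the $r$-lines, and multiply sections by $a^{n/2}$. This identifies $L^2(M)$ with $L^2(I;L^2(N))$. The matrix $\Gamma=\gamma(\p_r)$ becomes independent of $\rho$. For a function with $X=a\p_r$ we get $L=\p_\rho$, $G=a\Gamma$ and $\phi=-w'/w$. Write
\[
H=-i\Gamma\big(w\p_\rho+\tfrac12w'\big)+wD_N.
\]
Then $D_N$ is a symmetric operator of Dirac type on $(N,g_N)$, possibly depending on $\rho$. The identity $\{H,G\}=-2iL$ says that $D_N$ anticommutes with $\Gamma$. We have $[H,L]-K_\phi=-w\,\p_\rho D_N$, and this vanishes by \eqref{eq:Z} and \eqref{eq:model}. So $D_N$ is independent of $\rho$. It is essentially self-adjoint because $N$ is complete.

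By the spectral theorem for $|D_N|$, the operator $H$ is a direct integral of the operators $H_{w,\mu}$. On $\ker D_N$ one obtains the scalar components of $H_{w,0}$.

In types (i)--(iii) only values $\mu\ge\frac12$ occur. Indeed, $|D_N|$ has discrete spectrum. Points have zero capacity when $n\ge2$, so $H$ remains essentially self-adjoint after the poles are removed. For $\mu<\frac12$, however, all solutions of $H_{w,\mu}\psi=0$ are square integrable at a pole, so $H_{w,\mu}$ is not essentially self-adjoint.

Now let $u=u(r)$ be positive somewhere, with $u'/a$ a nonzero constant, and put $\tilde w=uw$. The Wronskian of $w$ and $\tilde w$ is constant, so $\tilde w$ extends to a solution of $\tilde w''=k\tilde w$ on $\R$. Since $u$ is monotone, $\{u>0\}=(I\cap\tilde I)\times N$ for one maximal interval $\tilde I$ on which $\tilde w>0$. Let $\tilde H$ be the direct integral of the operators $H_{\tilde w,\mu}$ in $L^2(\tilde I;L^2(N))$. Lemma \ref{lem:1d} gives the following.

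\begin{prop}\label{prop:models}
The operator $\tilde H$ is self-adjoint and injective, and it equals $K_u$ on $C_0^\infty(\{u>0\})$. The operators $C$ and $\tanh(\beta_{\tilde w}\tilde H/2)$ have the same compression to $L^2(\{u>0\})$.
\end{prop}

If $u(r_0)=0$ at an interior point $r_0$, then $\kappa_{\tilde w}=u'(r_0)^2$, and so
\begin{equation}\label{eq:beta}
\beta_{\tilde w}=2\pi/|u'(r_0)|.
\end{equation}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:fredholm}}\label{sec:proof}

Suppose first that (b) holds. Let $u$ be given by \eqref{eq:weight} on $B$, and continue it to $M$ with $u'/a$ constant. Then $B=\{u>0\}$, and $\tilde I$ is a half-line contained in $I$. By \eqref{eq:beta} we have $\beta_{\tilde w}=1$. Proposition \ref{prop:models} shows that $K_B=\tilde H$. This proves (a) and \eqref{eq:weight}.

Suppose now that $K_B$ is local on $O$, with weight $u$.

\subsection{From locality to the geometry}
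For $f\in C_0^\infty(O)$ we have $(CK_uf,f)=(\tanh(K_B/2)K_Bf,f)\ge0$. The principal symbol of $CK_u$ is $u|\xi|$, so $u\ge0$ on $O$. If $u$ vanished identically, then $(Cf,h)=0$ for all $f,h\in C_0^\infty(O)$, contrary to Lemma \ref{lem:psido}. After shrinking $O$, we may assume that it is connected and relatively compact and that $u>0$ on it.

Since $K_B$ commutes with $1_BC1_B$, the relation \eqref{eq:comm} holds. Either $u$ is constant or Theorem \ref{thm:rigid} applies. In both cases $u$ extends to a solution of \eqref{eq:conc} on $M$. Consequently $K_ue^{itH}f=e^{itH}K(-t)f$ for all real $t$, with $K(t)$ as in \eqref{eq:Kt}.

\subsection{Determination of the region}
Let $v$ be in the domain of $K_B$, and let $f\in C_0^\infty(O)$. Since $1_BP_\pm1_B$ is a function of $K_B$, we have $(P_\pm f,K_Bv)=(P_\pm K_uf,v)$. Replacing $f$ by $e^{itH}f$ gives, for small real $t$,
\[
(e^{itH}P_\pm f,K_Bv)=(e^{itH}P_\pm K(-t)f,v).
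\]
By the continuation principle this holds for all real $t$. Adding the two identities, we get
\begin{equation}\label{eq:weak}
(\varphi,K_Bv)=(K_u\varphi,v)
\end{equation}
for $\varphi\in\cD$. By Lemma \ref{lem:dense}, the same holds for all $\varphi\in C_0^\infty(M)$.

Identity \eqref{eq:weak} has two consequences. First, $K_Bv=K_uv$ in the sense of distributions on $M$. Second, since $K_B$ is self-adjoint, $1_B\varphi$ lies in its domain and $K_B(1_B\varphi)=1_BK_u\varphi$. Together they give $K_u(1_B\varphi)=1_BK_u\varphi$, that is, $u\,d1_B=0$.

The sets $\{u>0\}$ and $\{u<0\}$ are connected, and $\{u=0\}$ is a null set. Hence $B$ is $\{u>0\}$ or $M$. The complement of $B$ has positive measure, so $B=\{u>0\}$, $u$ is nonconstant, and $u$ vanishes at an interior point $r_0$. In particular $(M,H,\beta)$ is a model after rescaling, and $K_B=K_u$ on $C_0^\infty(B)$.

\subsection{Exclusion of the remaining cases}
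Let $\tilde H$ be as in Proposition \ref{prop:models}, and let $0\ne f\in C_0^\infty((I\cap\tilde I)\times N)$. For small $t$, the solution of the symmetric hyperbolic system $\p_t\psi=iK_u\psi$, $\psi(0)=f$, stays in this space. It therefore equals both $e^{itK_B}f$ and $e^{it\tilde H}f$.

Put $P_\pm^B=\frac12(1\pm\tanh(K_B/2))$ and $\tilde P_\pm=\frac12(1\pm\tanh(\beta_{\tilde w}\tilde H/2))$. By Proposition \ref{prop:models},
\[
(e^{itK_B}P^B_\pm f,f)=(e^{it\tilde H}\tilde P_\pm f,f)
\]
for small $t$. By the continuation principle this holds for all real $t$. Thus $f$ has the same spectral measure for $K_B$ and for $\tilde H$, and $\tanh(\lambda/2)=\tanh(\beta_{\tilde w}\lambda/2)$ almost everywhere for this measure. As $\tilde H$ is injective, $\beta_{\tilde w}=1$. By \eqref{eq:beta}, $u$ is given by \eqref{eq:weight} on $B$.

By polarization, the compression of $e^{it\tilde H}$ to $L^2(B)$ is the unitary operator $e^{itK_B}$. So $L^2(B)$ reduces $\tilde H$, and multiplication by $1_B$ preserves the domain of $\tilde H$. This domain contains $C_0^\infty(\tilde I\times N)$ and is contained in $H^1_{\rm loc}$. Hence $\tilde I\subset I$. The inclusion is strict, because $\tilde I$ has an endpoint inside $I$.

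This excludes type (vi), where both intervals have length $\pi$. It also excludes $B=\{r>r_0\}$ in types (iii) and (v), where $I=(-\infty,0)$ and $\tilde I$ would be unbounded above. In types (i) and (iv), the set $\{r>r_0\}$ takes the form $\{r<r_0'\}$ after reversing $r$. This proves (b), and with it Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:fredholm}}
Put $C=\sign D_g$ and $C'=\sign D_{g'}$, and suppose that $U$ exists. It is given by a measurable bundle map $\Psi$ \cite[Lemma 4.1]{Bar}. Up to smooth density factors, the kernels satisfy $C'(x,y)=\Psi(x)C(x,y)\Psi(y)^{-1}$ for almost all $x\ne y$. Both kernels are smooth off the diagonal. By Lemma \ref{lem:psido}, the leading singularity of $C(x,y)$ is a nonzero multiple of $\gamma(x-y)|x-y|^{-n-1}$ in normal coordinates. So $C(x,y)$ is invertible for $x\ne y$ close to each other. Solving for $\Psi(x)$ with $y$ fixed shows that $\Psi$ is smooth.

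As in \cite{Bar}, comparison of principal symbols gives $g'=u^{-2}g$ for a smooth $u>0$, and shows that $\Psi$ intertwines Clifford multiplication by corresponding unit vectors. The standard conformal identification of the spinor bundles has the same property, and it transforms $D_{g'}$ into $u^{1/2}D_gu^{1/2}=K_u$. By Schur's lemma, $U$ differs from this identification by a scalar factor, locally of the form $e^{i\vartheta}$. Hence
\[
U^{-1}D_{g'}U=K_u+u\gamma(d\vartheta),
\]
and this operator commutes with $C$. Lemma \ref{lem:symbol}(a) gives $d\vartheta=0$, so $K_u$ commutes with $C$.

If $u$ is not constant, Theorem \ref{thm:rigid} shows that $(M,g)$ is a compact model. It is therefore a round sphere, and $u=c_0+c_1\cos r$. Then $g'$ is round as well.

Conversely, a constant rescaling does not change the sign of the Dirac operator. Two conformal round metrics on a sphere are related by $g'=u^{-2}g$ with $u=c_0+c_1\cos r>0$; see \cite{Obata}. If $c_1\neq0$, then $\tilde I=I=\R$ and $\beta_{\tilde w}=\infty$, and Proposition \ref{prop:models} gives $\sign K_u=\sign D_g$. \qed

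\end{document}
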